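# A one-page proof of the deviation bound for the winsorized mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock and Preinerstorfer proved a finite-sample error bound for the winsorized mean under heavy tails and adversarial contamination. It allows the winsorization level to exceed the contamination level only slightly. We prove their theorem in about a page, by applying the exponential Markov inequality to two explicit functions. The proof uses no population quantiles and quotes no concentration theorem. It also removes a side condition, improves the constants, and extends to two classes of dependent data.

## 1. The theorem

Let $X_1,\dots,X_n$ be i.i.d. copies of a real random variable $X$ with mean $\mu$. Write $\sigma_p=(\mathbb E|X-\mu|^p)^{1/p}$. Fix $m\in[1,\infty)$ with $\sigma_m<\infty$, and put $q=\min(m,2)$. We observe $Y_1,\dots,Y_n$, which are arbitrary except that
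$$
\#\{i:Y_i\ne X_i\}\le \eta n
$$
for a fixed $\eta\ge 0$.

For $a\le b$ let $\phi_{a,b}(x)=\max(a,\min(x,b))$. Given $\varepsilon\in(0,1/2]$, put $k=\lceil\varepsilon n\rceil$. Let $\alpha$ be the $k$-th smallest of the $Y_i$, and let $\beta$ be the $k$-th largest. Then $\alpha\le\beta$, and $\beta$ is the order statistic of rank $\lfloor(1-\varepsilon)n\rfloor+1$. The *winsorized mean* is
$$
\hat\mu=\frac1n\sum_{i=1}^n Z_i,\qquad Z_i=\phi_{\alpha,\beta}(Y_i).
$$

**Theorem 1.** *Let $\delta\in(0,1)$, $\lambda_1>1$ and $\lambda_2>0$. Put $u=\log(6/\delta)/n$ and $\varepsilon=\lambda_1\eta+\lambda_2u$, and suppose that $\varepsilon\le 1/2$. Then, with probability at least $1-\delta$,*
$$
|\hat\mu-\mu|\le\sigma_m\left(A\,\eta^{1-1/m}+B\,u^{1-1/q}\right),
$$
*where*
$$
A=\frac{4\lambda_1K}{(\lambda_1-1)^{1/m}},\qquad
B=2+\frac{(4\lambda_2+1)K}{\lambda_2^{1/q}},\qquad
K=e^{(1+1/\lambda_2)/m}.
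$$
*If $\eta=0$, the term $\eta^{1-1/m}$ is read as $0$, also when $m=1$.*

### Previous results

Kock and Preinerstorfer [5, Theorem 2.1] proved this statement with other constants depending only on $(\lambda_1,\lambda_2,m)$. In place of $\varepsilon\le1/2$ they assume the stronger condition
$$
2\varepsilon+u+\sqrt{u^2+4u\varepsilon}<1. \tag{1}
$$
Theirs is the only proof I know for this estimator and this range of parameters. It builds on Lugosi and Mendelson [6], who treated a sample-split estimator with $\lambda_1=8$ and essentially $\lambda_2=24$.

The proof in [5, Appendices A–D] traps each of $\alpha$ and $\beta$ between two population quantiles and uses nine lemmas. It inverts both binomial Chernoff bounds through the two real branches of Lambert's $W$ function, and it smooths the distribution to remove atoms. It then applies Bernstein's inequality and a moment inequality for clipped variables.

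The same rate is known for related estimators. Oliveira, Orenstein and Rico [7] obtain it for the trimmed mean by conditioning on order statistics. Oliveira and Resende [8] obtain it by counting the points beyond a fixed threshold and comparing trimming with clipping at that threshold; see also [9, 10]. Catão, Resende and Orenstein [1] obtain it for estimators that shrink the data towards a pilot estimate. The stated contamination bounds in [1, 7, 8] take a trimming or shrinkage level of at least $\lfloor\eta n\rfloor+\log(1/\delta)$ observations. Besides concerning other estimators, they therefore do not cover small $\lambda_2$.

### What is new

The main contribution is the self-contained proof in Section 2. The rate itself is not new. The proof also yields three improvements on [5].

- Condition (1) is replaced by $\varepsilon\le1/2$, which is already part of the definition of the estimator.
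- The constants grow polynomially in $1/(\lambda_1-1)$, whereas those of [5] grow exponentially. For $m=2$ and the values $\lambda_1=1.01$, $\lambda_2=0.2$ recommended in [5], we have $A<812$ and $B<83$. Both constants of [5, Theorem 2.1] exceed $10^{110}$ at these values. Section 4.1 gives a variant whose constants are at most those of [5] for all parameter values.
- The bound extends to martingale differences and to $M$-dependent sequences (Section 4.2).

I borrow two ideas. Counting and then clipping at a fixed threshold comes from [6, 8, 9]. Bounding the exponential of a clipped variable by powers of the unclipped one is Catoni's device [2].

## 2. The proof

We prove a bound valid for every winsorization level $\varepsilon>\eta$ and every confidence level. Theorem 1 follows by substitution.

**Proposition 2.** *Let $0\le\eta<\varepsilon\le1/2$ and $u>0$. Put*
$$
d=\varepsilon-\eta,\qquad s=1+u/d,\qquad T=\sigma_m\,(e^s/d)^{1/m}.
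$$
*Then, with probability at least $1-4e^{-nu}$,*
$$
|\hat\mu-\mu|\le(4\varepsilon+u)\,T+2\sigma_q\,u^{1-1/q}.
$$

*Proof.* By translation, assume $\mu=0$. If $\sigma_m=0$, then almost surely fewer than $k$ of the $Y_i$ are nonzero, so $\alpha=\beta=\hat\mu=0$. Assume therefore that $\sigma_m>0$. Negating the data negates $\hat\mu$, so it suffices to bound $\hat\mu$ from above with probability at least $1-2e^{-nu}$.

For a bounded measurable function $f$ and $c\ge0$, Markov's inequality and independence give
$$
\mathbb E e^{f(X)}\le1+c
\quad\Longrightarrow\quad
\mathbb P\Big(\frac1n\sum_i f(X_i)\ge c+u\Big)\le\frac{(1+c)^n}{e^{n(c+u)}}\le e^{-nu}. \tag{2}
$$
We apply this twice.

**Step 1: the winsorized values are at most $T$.** Take $f(x)=s\,\mathbf 1\{x>T\}$. Then
$$
\mathbb Ee^{f(X)}\le1+e^s\,\mathbb E|X/T|^m=1+d.
$$
Since $d+u=sd$, (2) shows that, except with probability at most $e^{-nu}$, fewer than $dn$ of the $X_i$ exceed $T$. In that case fewer than $(d+\eta)n=\varepsilon n\le k$ of the $Y_i$ exceed $T$. Hence
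$$
Z_i\le\beta\le T\quad\text{for all } i. \tag{3}
$$

**Step 2: the clean sample, clipped at $\pm T$, has a small mean.** Take $f=\tau/R$, where $\tau=\phi_{-T,T}$ and $R=T+\sigma_qu^{-1/q}$. For $|v|\le1$ we have $e^v\le1+v+v^2\le1+v+|v|^q$. Also
$$
|\tau(x)|\le|x|,\qquad \tau(x)\le x+T|x/T|^m,
$$
the latter because clipping raises $x$ only if $x<-T$, and then by less than $|x|$. Since $|f|\le 1$, $\mathbb EX=0$ and $\mathbb E|X/T|^m\le d$, we get
$$
\mathbb Ee^{f(X)}\le1+Td/R+(\sigma_q/R)^q.
$$
By (2), except with probability at most $e^{-nu}$,
$$
\frac1n\sum_i\tau(X_i)\le Td+\sigma_q^qR^{1-q}+Ru\le T(d+u)+2\sigma_qu^{1-1/q}. \tag{4}
$$

**Step 3: compare term by term.** Suppose that (3) and (4) hold. If $Z_i\le X_i$, then $Z_i\le\min(X_i,T)\le\tau(X_i)$. Otherwise we still have $Z_i\le T\le\tau(X_i)+2T$. Thus
$$
Z_i\le\tau(X_i)+2T\,\mathbf 1\{Z_i>X_i\}. \tag{5}
$$
Now $Z_i>X_i$ requires $Y_i\ne X_i$ or $Y_i<\alpha$. This happens for at most $\eta n+k-1\le(\eta+\varepsilon)n$ indices. Averaging (5) and using (4),
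$$
\hat\mu\le T(d+u)+2T(\eta+\varepsilon)+2\sigma_qu^{1-1/q}\le(4\varepsilon+u)T+2\sigma_qu^{1-1/q}.\qquad\blacksquare
$$

*Proof of Theorem 1.* Here $4e^{-nu}<\delta$ and $d=(\lambda_1-1)\eta+\lambda_2u\in(0,1)$. Hence $s\le1+1/\lambda_2$, so $T\le\sigma_mKd^{-1/m}$. Moreover
$$
\eta\,d^{-1/m}\le(\lambda_1-1)^{-1/m}\eta^{1-1/m},\qquad
u\,d^{-1/m}\le u\,d^{-1/q}\le\lambda_2^{-1/q}u^{1-1/q}.
$$
Insert these bounds into Proposition 2, using $4\varepsilon+u=4\lambda_1\eta+(4\lambda_2+1)u$ and $\sigma_q\le\sigma_m$. $\blacksquare$

The exceptional events depend only on the clean sample. The bound therefore holds simultaneously for all admissible contaminations.

## 3. Why the proof is shorter

*The comparison is one-sided and term by term.* Inequality (5) needs only $\beta\le T$. It does not require knowing where $\alpha$ lies, because fewer than $k$ observations lie below $\alpha$ by definition. This removes the quantile bounds of [5], and with them condition (1) and the treatment of atoms. It also takes the place of the lemmas comparing trimming with clipping in [8, 10].

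*The exponential parameter is chosen before the threshold.* In Step 1 we choose $s$ to satisfy the linear equation $sd=d+u$, and then define $T$ from $s$. No rate function has to be inverted, and the argument works however small $d/u$ is. This is what permits every $\lambda_2>0$. As noted in [5], counting with Bernstein's inequality would force a positive lower bound on $\lambda_2$.

*The clipped variable is never centred.* Step 2 handles bias and fluctuation with one exponential moment. Separate bias and variance lemmas, and Bernstein's inequality, are not needed.

## 4. Two complements

Neither of these is needed for Theorem 1.

### 4.1. The explicit constants of [5] also follow

Put $\theta=1-1/\lambda_1$ and
$$
L=\big(\theta^{-1}e^{1+1/(\theta\lambda_2)}\big)^{1/m},\qquad
U=2+\lambda_2^{-1}+\sqrt{\lambda_2^{-2}+4\lambda_2^{-1}},\qquad
H=2+U^{1-1/m}+UL.
$$
The constants in [5, Appendix D] are
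$$
\mathfrak A=\lambda_1^{-1/m}(1+L+\lambda_1H),
$$
$$
\mathfrak B=\sqrt2\,\big(\lambda_2^{-1/m}(1+L)\big)^{1-q/2}+\lambda_2^{-1/m}\Big(\frac{1+L}{3}+\lambda_2H\Big).
$$

To recover them, run the proof of Proposition 2 with $\tau=\phi_{-S,T}$, where $S=\sigma_m\varepsilon^{-1/m}\le T$. Now $\tau(x)\le x+S|x/S|^m$, so the term $Td$ in Step 2 becomes $S\varepsilon$. In (5), the factor $2T$ becomes $T+S$. Nothing else changes, and with the same probability
$$
|\hat\mu-\mu|\le T(\varepsilon+\eta+u)+S(2\varepsilon+\eta)+2\sigma_qu^{1-1/q}.
$$
Under (1) we have $u<1$, so $u^{1-1/m}\le u^{1-1/q}$. Substitute as before, using also $\varepsilon\ge\lambda_1\eta$ and $\varepsilon\ge d\ge\lambda_2u$. This gives the bound of Theorem 1 with the constants
$$
A'=\frac{(\lambda_1+1)K}{(\lambda_1-1)^{1/m}}+\frac{2\lambda_1+1}{\lambda_1^{1/m}},\qquad
B'=2+2\lambda_2^{1-1/m}+\frac{(\lambda_2+1)K}{\lambda_2^{1/m}}.
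$$

Since $L\ge K\theta^{-1/m}$ and $H\ge2+L$,
$$
\mathfrak A\ge\lambda_1^{-1/m}\big((\lambda_1+1)L+2\lambda_1+1\big)\ge A'.
$$
Since $L\ge K$ and $\lambda_2U\ge2(\lambda_2+1)$,
$$
\mathfrak B\ge\lambda_2^{1-1/m}H\ge2\lambda_2^{1-1/m}+1+\frac{2(\lambda_2+1)K}{\lambda_2^{1/m}}\ge B',
$$
where the last step uses $(\lambda_2+1)K\ge\lambda_2^{1/m}$. Thus [5, Theorem 2.1] follows with its original constants, for all parameter values.

### 4.2. Dependent data

Kock and Preinerstorfer [5, Section 4] leave dependent data to future work. Our proof uses independence only in (2), so two cases follow at once. General mixing sequences are not treated here.

**Martingale differences.** Suppose that $(X_i)$ is adapted to a filtration $(\mathcal F_i)$ and that, for constants $\mu$ and $\sigma$,
$$
\mathbb E[X_i\mid\mathcal F_{i-1}]=\mu,\qquad
\mathbb E\big[|X_i-\mu|^m\mid\mathcal F_{i-1}\big]\le\sigma^m.
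$$
Replace both $\sigma_m$ and $\sigma_q$ by $\sigma$. The computations in Steps 1 and 2 then give $\mathbb E[e^{f(X_i)}\mid\mathcal F_{i-1}]\le1+c$ with the same values of $c$. Successive conditioning gives the conclusion of (2). Hence Proposition 2 and Theorem 1 hold with the same constants.

**$M$-dependent sequences.** Suppose that the $X_i$ are identically distributed and $M$-dependent, and put $r=M+1$. Within each residue class $C$ of indices modulo $r$, the variables are independent. As in Hoeffding [3] and Janson [4], we split the sum by class. If $\mathbb Ee^{f(X)}\le 1+c$, Hölder's inequality gives
$$
\mathbb E\exp\Big(\frac1r\sum_if(X_i)\Big)\le\prod_C\Big(\mathbb E\exp\sum_{i\in C}f(X_i)\Big)^{1/r}\le(1+c)^{n/r}.
$$
So the probability in (2) is at most $e^{-nu/r}$, and Proposition 2 holds with probability at least $1-4e^{-nu/r}$. Theorem 1 therefore holds with $(u,\lambda_2)$ replaced by $(ru,\lambda_2/r)$. This replacement leaves $\varepsilon$ unchanged, so the estimator does not need to know $M$.
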